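\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mechanism}{Mechanism}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LGFT}{\mathrm{LGFT}}
\newcommand{\eps}{\varepsilon}

\title{First-Best Trade with Autobidders Needs No Prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai, Liaw, Mehta, Tan and Zhao recently showed that a two-sided matching market can be cleared at first-best efficiency if one side consists of value maximizers with return-on-spend constraints. Their mechanism is calibrated to the priors and targets, balances its budget in expectation, and is efficient at its truthful equilibrium. Without priors, they proved that broad classes of utility-truthful mechanisms have unbounded Price of Anarchy (PoA) for liquid gains from trade, and they left open whether other mechanisms can have finite PoA.

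We show that the optimal PoA is $1$ when messages may contain more than a bid. We give a single ex-post weakly budget-balanced mechanism that uses no information about priors, targets or objectives. For every downward-closed matching market, all independent priors, and every mixture of value and utility maximizers, it has an equilibrium with truthful bids. Moreover, every pure or mixed equilibrium in which no buyer underbids and no seller overasks is first-best.

In the prior-free setting, a simpler auction for the right to run the market obtains a $1-\eps$ fraction of the optimum when values and costs are positive. Its deterministic version is exactly optimal if each round contains a utility maximizer. We also show that randomization is necessary when both sides are value maximizers, and that the liquid-welfare PoA of Trade Reduction in that case is exactly $3$.
\end{abstract}

\section{Introduction}

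An advertiser who uses an autobidder does not price individual impressions. She names a target return on spend (RoS), and the autobidder buys as much value as it can while meeting the target over the whole campaign. Such a \emph{value maximizer} treats money differently from the quasi-linear \emph{utility maximizers} of classical mechanism design. She has no wish to keep a discount, and will spend it on items that are worth less to her than they cost. In second-price auctions this behavior loses at most half of the liquid welfare~\cite{ABM19}. Once items are costly to supply, it can erase almost all of the surplus~\cite{DMMZZ23}.

\paragraph{Two-Sided Markets with and without Priors}
Cai, Liaw, Mehta, Tan and Zhao~\cite{CLMTZ26} introduced autobidders into two-sided markets, where sellers are also strategic and the broker may not run a deficit. Their main theorem says that if one or both sides of a matching market consist of value maximizers, then some truthful, individually rational (IR) and ex-ante weakly budget-balanced (WBB) mechanism attains the first-best \emph{liquid gains from trade} (LGFT). The mechanism rescales threshold payments until the constraint of each value maximizer binds. To compute the scaling factors, the designer must know all priors and targets.

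Their results for a designer without this knowledge are very different. With value maximizers on one side, every utility-truthful, IR and WBB mechanism has unbounded Price of Anarchy (PoA) for LGFT. With value maximizers on both sides, the same holds for a broad class of deterministic mechanisms. They leave open whether a mechanism that is not utility-truthful can have finite PoA~\cite[\S3]{CLMTZ26}. We therefore ask:
\begin{center}
\emph{How much of the first best can be guaranteed by a designer\\ who knows neither the priors nor the targets?}
\end{center}

\subsection{Our Results}

All of it can be guaranteed. We work in a model that contains both the Bayesian and the prior-free model of~\cite{CLMTZ26}. As they do, we consider equilibria in which buyers do not bid below their values and sellers do not ask above their costs, since such bids are dominated. We call these equilibria \emph{admissible}.

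\begin{theorem*}[Informal version of Theorem~\ref{thm:main}]
There is an IR and ex-post WBB mechanism, independent of the priors, targets and objectives, with the following property. In every matching market it has an equilibrium with truthful bids, and every admissible equilibrium attains the first-best LGFT and liquid welfare.
\end{theorem*}

This strengthens the main theorem of~\cite{CLMTZ26} in three ways. The designer needs no information about the agents, the budget is balanced for every realization, and efficiency holds at all admissible equilibria. The prior-free case answers their open question with the optimal bound of $1$.

The theorem has two costs. First, the mechanism is indirect, and a message contains more than a bid. Some departure from direct truthful mechanisms is unavoidable, because without priors none of them has a bounded approximation ratio (Theorem~\ref{thm:truthful}). Second, agents decide whether to sign a contract before they learn their types. This gives them the ex-ante participation guarantee that value maximizers have in~\cite{CLMTZ26}, and it is no restriction in the prior-free model. If one side is known to consist of utility maximizers and the other has at least two agents, the utility maximizers can be exempted. They then keep dominant-strategy truthful bidding and ex-post IR.

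The main difficulty is that a value maximizer who already trades in every round is indifferent to money, so rewards and fines need not change her behavior. Our fines act through the constraints instead. We arrange that, in equilibrium, the agents' total surplus in each round is at most zero, with equality only if the round is cleared efficiently. Their constraints say that the total over all rounds is at least zero, which forces equality in every round.

Our main mechanism uses a device from implementation theory that one would not want to deploy (Remark~\ref{rem:device}). For the prior-free model we give a simpler alternative, the \emph{fee auction}, in which agents bid for the right to propose a matching and its prices. Its deterministic version has PoA $1$ if every round contains a utility maximizer. A randomized version has PoA at most $1/(1-\eps)$ for every population with positive values and costs (Theorem~\ref{thm:fee}). With value maximizers on both sides, randomization is necessary even if arbitrary messages and subsidies are allowed (Theorem~\ref{thm:det}). Table~\ref{tab:poa} collects these bounds. We do not know whether finite PoA is possible for monotone mechanisms in which each agent sends only one number.

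\begin{table}[t]
\centering
\caption{Optimal prior-free PoA for LGFT among IR and WBB mechanisms in which underbidding is dominated. The entry marked $*$ was proved for deterministic, anonymous, monotone mechanisms with no transfers to nontrading agents.}
\label{tab:poa}
\begin{tabular}{lccc}
\toprule
Market composition & Utility-truthful~\cite{CLMTZ26} & Deterministic & Randomized\\
\midrule
Value / Utility & $\infty$ & $1$ (Thm.~\ref{thm:fee}) & $1$ (Thm.~\ref{thm:main})\\
Value / Value & $\infty^{*}$ & $\infty$ (Thm.~\ref{thm:det}) & $1$ (Thm.~\ref{thm:main})\\
\bottomrule
\end{tabular}
\end{table}

Finally, we close the gap in the analysis of Trade Reduction~\cite{McA92}. With value maximizers on both sides, its liquid-welfare PoA was known to lie in $[3-\frac{2}{r+1},\,3+\frac1{r-1}]$, where $r\ge2$ is the smallest size of an optimal matching over the rounds~\cite{CLMTZ26}. We show that it equals $3$ for every such $r$ (Theorem~\ref{thm:tr}).

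\subsection{Related Work}

\paragraph{Autobidding and Auction Design}
The autobidding model is due to~\cite{ABM19}, and the area is surveyed in~\cite{Survey}. The idea of scaling threshold payments so that an RoS constraint binds comes from Balseiro et al.~\cite{BDMMZ21}. It was extended to two-sided markets in~\cite{CLMTZ26}, and we use it to construct our equilibrium. Deng et al.~\cite{DMMZZ23} study value minus publicly known costs in one-sided auctions. They obtain constant PoA with cost multipliers that depend on the values, and, like us, they bound efficiency from below by the designer's profit. Liaw, Mehta and Perlroth~\cite{LMP22} show that, under monotonicity and anonymity assumptions, no one-sided auction has PoA below $2$ as the number of bidders grows. Their bound concerns scalar bids and does not apply to our mechanisms.

\paragraph{Two-Sided Markets}
For utility maximizers with interim participation constraints, the first best is unattainable~\cite{MS83}. The tight guarantee is now known to be half of the first-best gains from trade; see~\cite{BLWZ26,LQW26,BCWWX26}. With known independent priors and ex-ante participation, the transfers of d'Aspremont and G\'erard-Varet~\cite{AGV79} restore efficiency. We use their technique, in a form close to~\cite{BN09}, to balance the budget ex post.

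\paragraph{Implementation Theory}
Our main mechanism follows the outline of Maskin's~\cite{Mas99}: agreement is carried out, a lone dissenter cannot gain, and an open-ended choice destroys unwanted equilibria. Earlier work also excludes dominated strategies~\cite{PS91}, exploits reports that cost nothing to make honestly~\cite{DS12}, fines inconsistent reports~\cite{Var94}, and obtains the prior from the agents~\cite{CK99}. Our setting differs in that agents may be indifferent to money, and the mechanism sees one round at a time while the constraints span all rounds. Auctioning the right to run a market or to make a proposal is an old idea~\cite{Dem68,PW01}; see also~\cite{EN22}. Our addition is to let the probability of trade increase with the winning fee, which makes value maximizers compete.

\section{Preliminaries}\label{sec:prelim}

There are $T$ rounds. Round $t$ has a finite set $N_t$ of at least two agents, each a unit-demand buyer or a unit-supply seller. It also has a nonempty downward-closed family $\F_t$ of matchings between buyers and sellers. A pair is \emph{feasible} if it belongs to some matching in $\F_t$. As in~\cite{CLMTZ26}, values $v_i^t\ge0$ and costs $c_j^t\ge0$ are divided by their owners' targets. This is only a change of units, and our mechanisms never see the targets.

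We use signs to treat the two sides alike. The \emph{type} of agent $a$ in round $t$ is $w_a^t=v_a^t$ for a buyer and $w_a^t=-c_a^t$ for a seller. Likewise, an ask $s$ is the bid $-s$, and a revenue $q$ is the payment $-q$. The agents covered by a matching $M$ are its \emph{traders}. For a vector $y$, we write $y(M)$ for the sum of $y_a$ over the traders of $M$.

The vectors $(w_a^t)_t$ of different agents are independent and have finite means, and each agent observes only her own. The case $T=1$ is the \emph{Bayesian} model of~\cite{CLMTZ26}. The case in which all distributions are point masses is their \emph{prior-free} model, here with general feasibility constraints.

\paragraph{Objectives.}
Let $x_a^t$ be the trade probability of agent $a$ in round $t$ and let $p_a^t$ be her payment, both averaged over the mechanism's coins. Her \emph{volume} and \emph{slack} are
\[
V_a=\E\sum_t |w_a^t|\,x_a^t,\qquad S_a=\E\sum_t\bigl(w_a^tx_a^t-p_a^t\bigr).
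\]
She has a parameter $\beta_a\in[0,1]$. Her payoff is $(1-\beta_a)V_a+\beta_aS_a$ if $S_a\ge0$, and $-\infty$ otherwise. The condition $S_a\ge0$ is a buyer's RoS constraint or a seller's revenue-over-cost constraint. Value maximizers have $\beta_a=0$ and utility maximizers have $\beta_a=1$. Intermediate values give the hybrid buyers of~\cite{CLMTZ26} and their analogues among sellers.

\paragraph{Mechanisms.}
A mechanism maps the messages of one round to a possibly random feasible matching and payments. The rule may depend on $N_t$ and $\F_t$, but not otherwise on the round. Each message contains a \emph{bid} $z_a\in\R$ and possibly other entries. We use three properties.
\begin{itemize}
\item The mechanism is \emph{(ex-post) WBB} if the payments in a round always have nonnegative sum.
\item It is \emph{IR} if every agent $a$ has, for each type $w$, a \emph{safe message} with bid $w$ that guarantees $wx_a-p_a\ge0$ whatever the others send.
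\item It is a \emph{limit-bid mechanism} if, for each agent $a$ and type $w$, raising a bid $z_a<w$ to $w$ while keeping everything else fixed lowers neither $x_a$ nor $wx_a-p_a$.
\end{itemize}
The last property says that underbidding never helps, whatever the objective. Every utility-truthful mechanism has it.

\paragraph{Efficiency Measures.}
The gains from trade in round $t$ are $G_t=\sum_{a\in N_t}w_a^tx_a^t$, and their first-best value is $\OPT_t=\max_{M\in\F_t}w^t(M)$. We put $\LGFT=\E\sum_tG_t$ and $\OPT=\E\sum_t\OPT_t$. Liquid welfare is LGFT plus the expected sum of all sellers' costs, so any approximation guarantee for LGFT also holds for liquid welfare. By definition,
\begin{equation}\label{eq:account}
\LGFT=\E\sum_t\sum_{a\in N_t}p_a^t+\sum_aS_a .
\end{equation}

\paragraph{Equilibria and Price of Anarchy.}
Agents choose their strategies for all rounds simultaneously. We consider only measurable strategies and profiles with integrable payments. A pure (respectively, mixed) equilibrium is a profile of pure (mixed) strategies from which no agent has a profitable pure (mixed) deviation. In an IR mechanism, every equilibrium has $S_a\ge0$ for all $a$.

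An equilibrium is \emph{admissible} if $z_a^t\ge w_a^t$ almost surely for all $a$ and $t$. This is the no-dominated-bids convention of~\cite[\S4]{CLMTZ26}. Deviations are not restricted. The PoA for LGFT is the supremum of $\OPT/\LGFT$ over prior-free instances with $\OPT>0$ and their admissible pure equilibria. The ratio is infinite if $\LGFT\le0$.

\section{Limits of Truthful and Deterministic Mechanisms}\label{sec:limits}

We first identify what a prior-free mechanism must give up. All instances in this section are prior-free and have one buyer and one seller.

\begin{theorem}\label{thm:truthful}
Consider a possibly randomized IR and WBB mechanism whose messages are just bids, and in which truthful bidding is always optimal for a value-maximizing buyer. Its LGFT under truthful bids is not within any constant factor of $\OPT$.
\end{theorem}

\begin{proof}
Suppose it is within a factor $K$. Fix an integer $L>3K$ and let $\eta=1/(2L+1)$. The seller has cost $1$ and asks $1$ in every round. The one-round instance with value $1+\eta$ shows that the bid $1+\eta$ trades with some probability $x\ge1/K$. By IR, it pays at most $(1+\eta)x$. A bid below $1$ never trades, since otherwise IR would make the seller's revenue exceed the buyer's payment.

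Now give the buyer value $2$ in one round and value $1-\eta$ in $L$ further rounds. Truthful bidding gives her volume at most $2$. Bidding $1+\eta$ in every round gives her slack at least $x(1-\eta-2L\eta)=0$ and volume at least $xL(1-\eta)>2$. This contradicts truthfulness.
\end{proof}

The next theorem extends the value/value case of~\cite[Theorem~3.4]{CLMTZ26} to arbitrary messages, and needs neither utility-truthfulness nor budget balance. The proof uses their idea of repeating the same messages in two rounds.

\begin{theorem}\label{thm:det}
With value maximizers on both sides, every deterministic IR limit-bid mechanism has unbounded PoA for LGFT.
\end{theorem}

\begin{proof}
Fix $0<\eta<1/2$. Consider one round with value $1+\eta$ and cost $1$, in which both agents send their safe messages. If this is an equilibrium without trade, the PoA is infinite. Otherwise, either they trade, or one of them has a deviation that produces trade and satisfies her constraint. In both cases some agent $a$ has a message $m$ that, against the safe message of the other agent $k$, produces trade at a payment $p_a\le w_a$.

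Now take two rounds. Agent $k$ has type $w_k$ in both and sends her safe message. Agent $a$ has types $w_a+\frac12$ and $w_a-\frac12$. She sends $m$ in both rounds, with its bid raised to $w_a+\frac12$ if it was lower. The mechanism is limit-bid, so trade still occurs and she pays at most $p_a$ per round. Her slack is thus at least $2w_a-2p_a\ge0$. The slack of $k$ is nonnegative because her message is safe.

Both agents satisfy their constraints and trade in every round, so this is an admissible equilibrium. It has $\LGFT=2\eta$, while $\OPT=\frac12+\eta$. Let $\eta\to0$.
\end{proof}

\begin{remark}\label{rem:admissible}
Without a restriction such as admissibility, every IR and WBB mechanism has infinite PoA. Let a buyer of value $2$ send the safe message for value $0$, and let a seller of cost $1$ send the safe message for cost $3$. By WBB, the buyer must pay at least $3x$ to trade with probability $x$, and the seller cannot obtain positive revenue. So there is no trade or payment, and neither agent can gain by deviating.
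\end{remark}

\section{Full GFT Mechanism without Priors}\label{sec:main}

This section proves the main theorem. The mechanism asks the agents to agree on a contract, which divides among them a bill equal to their total reported value for the allocation. Each agent sends a report, which determines the allocation, and a separate bid, which she has no reason to shade. If the two differ, another agent is fined. If no agent signs, the mechanism falls back on posted prices.

\subsection{Model Setup}

The designer may name a set $U$ of \emph{protected} agents who are known to be utility maximizers. We require that, in each round, no feasible pair lies inside $U$ and the set $A_t=N_t\setminus U$ has at least two members. The choice $U=\emptyset$ is always allowed and needs no information. Truthful bidding will be dominant for protected agents. Following the convention of~\cite{CLMTZ26} for utility maximizers, admissibility in this section also requires them to bid truthfully.

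Fix a round and drop the index $t$. Arrange $A$ in a cycle, and let $a^+\ne a$ be the successor of $a$. For $y\in\R^N$, let $M^*(y)$ be the first maximizer of $y(M)$ in a fixed ordering of $\F$. Let $x_a^*(y)$ indicate whether $a$ is one of its traders. The \emph{threshold} of $a$ is
\[
\theta_a(y_{-a})=\max_{M\in\F\text{ not covering }a}y(M)\;-\max_{M\in\F\text{ covering }a}\bigl(y(M)-y_a\bigr),
\]
with $\theta_a=0$ if no feasible matching covers $a$. Part (i) of the next lemma is standard, and part (ii) is a signed form of~\cite[Lemma~5.4]{CLMTZ26}.

\begin{lemma}\label{lem:threshold}
\textup{(i)} The function $x_a^*$ is nondecreasing in $y_a$. For every $w\in\R$, the choice $y_a=w$ maximizes $(w-\theta_a)x_a^*(y)$, and the maximum is nonnegative.
\textup{(ii)} If $M^*(y)$ matches $a$ with $k$, then $y_a+y_k\ge\theta_a+y_k\ge0$.
\end{lemma}

\begin{proof}
Assume that some feasible matching covers $a$, as otherwise there is nothing to prove. The best matching covering $a$ outweighs the best one not covering her by $y_a-\theta_a$. So she trades if $y_a>\theta_a$ and does not trade if $y_a<\theta_a$. This gives (i) and the first inequality of (ii).

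If $M=M^*(y)$ matches $a$ with $k$, then the second maximum in the definition of $\theta_a$ equals $y(M)-y_a$. Deleting the pair from $M$ shows that the first maximum is at least $y(M)-y_a-y_k$. Hence $\theta_a\ge-y_k$.
\end{proof}

A \emph{contract} consists of an exit fee $K\ge0$ and Borel functions $g_a:\R^N\to\R$, one for each $a\in A$, such that
\begin{equation}\label{eq:contract}
\sum_{a\in A}g_a(y)=\sum_{a\in A}y_ax_a^*(y)\qquad\text{for all }y\in\R^N.
\end{equation}
An \emph{offer} is a finite, possibly empty list of triples $(e,\rho,\alpha)$. Here $e$ is a feasible pair, $\rho\in\R$ is a price, and $\alpha>0$ is a probability. The probabilities in an offer must sum to strictly less than $1$.

\subsection{The Mechanism}

\begin{mechanism}\label{mech:main}
Before learning her types, each agent in $A$ either \emph{signs} a contract of her choice, \emph{abstains}, or \emph{vetoes}. These choices are not disclosed. After learning her types, each agent in $N$ submits a bid $z_a$ and an offer, and each agent in $A$ also submits a \emph{report} $y_a\in\R$. For a protected agent $u$, set $y_u=z_u$.
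\begin{enumerate}
\item If all agents in $A$ sign the same contract, execute $M^*(y)$. A protected agent $u$ pays $\theta_u(y_{-u})x_u^*(y)$. An agent $a\in A$ pays
\[
g_a(y)+2\,|z_{a^+}-y_{a^+}|.
\]
\item If nobody signs, or somebody vetoes, draw an agent uniformly from $N$. Select at most one triple from her offer, each with its stated probability. If it names buyer $i$, seller $j$ and a price $\rho$ with $z_i\ge\rho\ge-z_j$, then $i$ buys from $j$ at price $\rho$. In addition, each agent who vetoes pays the largest exit fee among the signed contracts, if there are any.
\item Otherwise there is no trade, and each agent who signed pays $1$.
\end{enumerate}
\end{mechanism}

We first check the properties that do not involve equilibrium.

\begin{lemma}\label{lem:basic}
Mechanism~\ref{mech:main} is an IR and ex-post WBB limit-bid mechanism. For a protected agent, whatever her offer and the other messages, bidding her type maximizes her slack and makes it nonnegative.
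\end{lemma}

\begin{proof}
Budget balance is immediate under Rules 2 and 3. Under Rule 1, by~\eqref{eq:contract}, the payments sum to at least $\sum_{a\in A}y_ax_a^*+\sum_{u\in N\cap U}\theta_ux_u^*$. Every matched pair has a member in $A$. By Lemma~\ref{lem:threshold}(ii), each pair therefore contributes a nonnegative amount to this sum.

Bids do not affect which rule applies. An agent's bid affects her own outcome in only two situations: under Rule 2, where it accepts or rejects a price that does not depend on it, and under Rule 1 if she is protected, where Lemma~\ref{lem:threshold}(i) applies. In both, her trade probability is nondecreasing in her bid, and bidding her type maximizes her slack. So the mechanism is limit-bid.

An agent who bids her type and is protected or abstains never pays a fee or fine, and never trades at a loss. These messages are safe.
\end{proof}

The only purpose of the veto is to ensure that bids are never idle. Whatever an agent sends, another agent can trigger Rule 2 and offer a price between her bid and her type. So, for any agent in a feasible pair, an underbid loses a profitable trade against some messages of the others.

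We next construct a contract that all agents are willing to sign.

\begin{lemma}\label{lem:exist}
In every instance, Mechanism~\ref{mech:main} has a pure equilibrium in which all bids and reports are truthful. No mixed deviation from it is profitable.
\end{lemma}

\begin{proof}
Let $\kappa_a=1+(1-\beta_a)/2$ for a buyer and $\kappa_a=1-(1-\beta_a)/2$ for a seller. Then $\kappa_a>0$ and
\begin{equation}\label{eq:kappa}
(1-\beta_a)|w_a|+2w_a=2\kappa_aw_a .
\end{equation}

\emph{The contract.} Fix a round. For $a\in A$, take expectations over the other agents' types and define
\[
X_a(y_a)=\E\bigl[x_a^*(y_a,w_{-a})\bigr],\qquad
\Theta_a(y_a)=\E\bigl[\theta_a(w_{-a})\,x_a^*(y_a,w_{-a})\bigr].
\]
Let $P_a(y_a)=\kappa_a\Theta_a(y_a)+h_a$, where the constant $h_a$ is chosen so that
\begin{equation}\label{eq:bind}
\E[P_a(w_a)]=\E[w_aX_a(w_a)].
\end{equation}
All these expectations are finite, because $|\theta_a(w_{-a})|\le2\sum_{k\ne a}|w_k|$. Put
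\[
R(y)=\sum_{a\in A}\bigl(y_ax_a^*(y)-P_a(y_a)\bigr),\qquad R_a(y_a)=\E[R(y_a,w_{-a})].
\]
By~\eqref{eq:bind} and independence, $\E[R_a(w_a)]=\E[R(w)]=0$. Define
\[
g_a(y)=P_a(y_a)+\frac{R(y)-R_a(y_a)+R_{a^+}(y_{a^+})}{|A|},\qquad K=2\E\sum_{k\in N}|w_k| .
\]
The terms $R_a$ cancel around the cycle, so~\eqref{eq:contract} holds. Since $a^+\ne a$, we also have
\begin{equation}\label{eq:interim}
\E[g_a(y_a,w_{-a})]=P_a(y_a)\qquad\text{for every }y_a .
\end{equation}

\emph{The equilibrium.} In each round, all agents in $A$ sign this contract, all bids and reports are truthful, and all offers are empty. A protected agent cannot change the rule, so she is best-responding by Lemma~\ref{lem:basic}.

Fix an unprotected agent $a$. By~\eqref{eq:bind} and~\eqref{eq:interim}, her expected slack in each round is zero. Consider the Lagrangian
\[
\mathcal L=(1-\beta_a)V_a+2S_a .
\]
It is at least her payoff under any strategy, and it equals her payoff under the prescribed one. So it suffices to show that the prescribed strategy maximizes the contribution of each round to $\mathcal L$. The prescribed contribution is $(1-\beta_a)\E[|w_a|X_a(w_a)]\ge0$. Her choice to sign, abstain or veto is independent of the types, so we may condition on it.
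\begin{itemize}
\item Suppose she signs the common contract and reports $y_a$, which is independent of $w_{-a}$. She pays no fine, because $z_{a^+}=y_{a^+}$. By~\eqref{eq:kappa} and~\eqref{eq:interim}, the contribution is
\[
2\kappa_a\E\bigl[w_aX_a(y_a)-\Theta_a(y_a)\bigr]-2h_a .
\]
By Lemma~\ref{lem:threshold}(i), this is maximized by $y_a=w_a$.
\item If she abstains or signs another contract, Rule 3 applies and the contribution is at most $0$.
\item If she vetoes, she pays $K$. A trade with a truthful partner $k$ gives her slack at most $w_a+w_k$. So the contribution is at most $3\E\sum_{k\in N}|w_k|-2K\le0$. \qedhere
\end{itemize}
\end{proof}

\subsection{Efficiency of All Admissible Equilibria}

We now show that Rule 2 is never used in equilibrium when there are gains from trade.

\begin{lemma}\label{lem:offers}
In every admissible pure or mixed equilibrium and every round $t$, the event that Rule 2 applies and $\OPT_t>0$ has probability zero.
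\end{lemma}

\begin{proof}
If $\OPT_t>0$, then some feasible pair has value above cost. So if the event has positive probability, there are a feasible pair $e=(i,j)$ and a rational number $\rho$ such that
\[
\Pr\bigl[\text{Rule 2 applies in round $t$, and } v_i^t>\rho>c_j^t\bigr]>0 .
\]
Let buyer $i$ make one change to her strategy. Whenever $v_i^t>\rho$, she appends $(e,\rho,\alpha)$ to her offer in round $t$, where $\alpha>0$ is half of the probability that the offer leaves unused.

This changes neither the rule that applies nor the probability of any existing triple. Every new trade adds $v_i^t>0$ to her volume and $v_i^t-\rho>0$ to her slack. On the displayed event, admissibility gives $z_i^t>\rho>-z_j^t$, so new trades occur with positive probability. Both $V_i$ and $S_i$ strictly increase, which contradicts equilibrium.
\end{proof}

Let $\Delta_t=\sum_{a\in A_t}(w_a^tx_a^t-p_a^t)$ be the total slack of the unprotected agents in round $t$, as a function of the realized types and messages.

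\begin{lemma}\label{lem:slack}
Fix types and messages in round $t$ with $z_a\ge w_a$ for all agents and $z_u=w_u$ for protected agents. Suppose that Rule 2 does not apply or that $\OPT_t=0$. Then $\Delta_t\le0$, and $\Delta_t=0$ implies $G_t=\OPT_t$.
\end{lemma}

\begin{proof}
Under Rule 3 at least one agent has signed, so $\Delta_t\le-1$.

Under Rule 2 the payments have nonnegative sum and protected agents have nonnegative slack. Hence $\Delta_t\le G_t\le\OPT_t=0$, which gives both claims.

Under Rule 1, write $x_a=x_a^*(y)$. By~\eqref{eq:contract},
\[
\Delta_t=\sum_{a\in A}\Bigl((w_a-y_a)x_a-2|z_a-y_a|\Bigr)
\le-\sum_{a\in A}\Bigl((z_a-w_a)x_a+|z_a-y_a|\Bigr)\le0 .
\]
The first inequality uses $(z_a-y_a)x_a\le|z_a-y_a|$. Suppose $\Delta_t=0$. Then $y_a=z_a\ge w_a$ for every $a\in A$, with $y_a=w_a$ if $a$ trades. Protected agents have $y_u=w_u$. So, for every $M\in\F$,
\[
w(M)\le y(M)\le y(M^*(y))=w(M^*(y))=G_t. \qedhere
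\]
\end{proof}

We can now state and prove the main theorem.

\begin{theorem}\label{thm:main}
Consider any instance: any number of rounds, downward-closed feasibility constraints, independent types with finite means, and parameters $\beta_a\in[0,1]$. For $U=\emptyset$, and for every other allowed set $U$, Mechanism~\ref{mech:main} is an IR and ex-post WBB limit-bid mechanism with the following properties.
\begin{enumerate}
\item It has a pure equilibrium with truthful bids and reports.
\item In every admissible pure or mixed equilibrium, $G_t=\OPT_t$ almost surely in every round.
\item For protected agents, truthful bidding is dominant and ex-post IR.
\end{enumerate}
In particular, its PoA for LGFT is $1$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:basic} and~\ref{lem:exist}, only the second property remains. Fix an admissible equilibrium. By Lemmas~\ref{lem:offers} and~\ref{lem:slack}, $\Delta_t\le0$ almost surely for every $t$. The agents' constraints give
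\[
\sum_t\E[\Delta_t]=\sum_{a\notin U}S_a\ge0 .
\]
Hence $\Delta_t=0$ almost surely for every $t$, and Lemma~\ref{lem:slack} gives $G_t=\OPT_t$.
\end{proof}

\begin{remark}[Comparison with the known-prior theorem]
A designer who knows the priors, targets and objectives can impose the contract of Lemma~\ref{lem:exist} and collect one report from each agent. This direct mechanism is truthful for each agent's objective, ex-ante IR, first-best and \emph{ex-post} WBB. It gives the first-best guarantee of~\cite[Theorems~5.6 and~5.7]{CLMTZ26} without their nondegeneracy assumptions. For $U=\emptyset$, the broker's profit equals the first-best gains in every realization, by~\eqref{eq:contract}.

In their markets, all utility maximizers can be protected as soon as there are two value maximizers. Their mechanism keeps two advantages. Agents who do not trade pay nothing, and it gives all utility maximizers ex-post guarantees even when there is only one value maximizer. Theorem~\ref{thm:main} does not contradict~\cite{MS83}, because every feasible pair contains an agent who signs before learning her type.
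\end{remark}

\begin{remark}[The open-ended offers]\label{rem:device}
Lemma~\ref{lem:offers} holds because an offer can always be enlarged, so no offer is optimal when gains are at stake under Rule 2. This plays the role of the integer game in~\cite{Mas99} and is open to the objections raised in~\cite{Jac92}. The next section does without it.
\end{remark}

\section{Price of Anarchy of the Fee Auction}\label{sec:fee}

We return to the prior-free model and give a mechanism with no contracts, fines or open-ended offers. It sells the right to propose a matching in a first-price auction. Its only parameter is a function $\phi:[0,\infty)\to(0,1]$.

\begin{mechanism}[Fee auction]\label{mech:fee}
Each agent submits a bid $z_a$ and at most one \emph{proposal} $(M,\pi,f)$. A proposal consists of a matching $M\in\F_t$, a signed price $\pi_k$ for each trader $k$ of $M$, and a fee $f$ with $0\le f\le\pi(M)$.
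\begin{enumerate}
\item The proposal with the highest fee wins, with ties broken by a fixed order of the agents. Its author is the \emph{leader}. If there is no proposal, nothing happens.
\item With probability $1-\phi(f)$, nothing happens. Otherwise the leader pays $f$ to the broker. If in addition $z_k\ge\pi_k$ for all traders $k$, then $M$ is executed and each trader $k$ pays $\pi_k$ to the leader.
\end{enumerate}
\end{mechanism}

The broker's profit is $0$ or $f$, so the mechanism is WBB. A truthful bid with no proposal is safe. Raising a bid to the type $w_a$ can only cause the execution of a proposal with $\pi_a\le w_a$. This adds $w_a-\pi_a\ge0$ to the agent's realized slack, and a further $\pi(M)\ge0$ if she is the leader. So the mechanism is limit-bid.

\begin{theorem}\label{thm:fee}
In every prior-free instance, the fee auction has a pure equilibrium with truthful bids. Every admissible pure equilibrium satisfies the following.
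\begin{enumerate}
\item If $\phi\equiv1$ and every round contains a utility maximizer, then $\LGFT=\OPT$.
\item If $\phi(f)=1-\eps/(1+f)$ with $0<\eps<1$, and no value maximizer has type zero in any round, then $\LGFT\ge(1-\eps)\OPT$.
\end{enumerate}
\end{theorem}

In the first part, a utility maximizer can claim any surplus that the broker does not receive. In the second, a higher fee raises the probability of trade. So even a value maximizer wants to take her partner's surplus and spend it on the fee.

\begin{proof}
Let $M_t$ be an optimal matching of round $t$. Choose it to cover the first agent of $N_t$ in the tie-breaking order if any optimal matching does. For $0\le f\le\OPT_t$, let $\Pi_t(f)$ be the proposal with matching $M_t$, prices $\pi_k=w_k^t$ and fee $f$. Admissible bids accept it, and if it wins, its author has slack $\phi(f)(\OPT_t-f)$ in that round.

\paragraph{Existence.}
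Let every agent bid truthfully and propose $\Pi_t(\OPT_t)$ in each round. All slacks are zero. Consider a deviation by agent $a$.

In a round that she does not lead, the common proposal wins. Her slack there is zero and her trade probability does not increase. In a round that she leads with $(M,\pi,f)$, we have $f\ge\OPT_t$. Her slack is $-\phi(f)f\le0$ if the proposal is rejected. If it is accepted, the other traders pay at most their types, so her slack is at most $\phi(f)(w^t(M)-f)\le0$.

A deviation that satisfies her constraint therefore has zero slack in every round. If she both leads and trades in round $t$, this forces $w^t(M)=f=\OPT_t$. Then she is first in the tie-breaking order and is covered by an optimal matching. So she is covered by $M_t$, and she already traded with probability $\phi(\OPT_t)$. The deviation increases neither her volume nor her slack.

\paragraph{Part 1.}
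Fix an admissible pure equilibrium. Let $f_t$ be the winning fee in round $t$, or $0$ if there is no proposal. A utility maximizer optimizes each round separately. Her slack in round $t$ is at least $0$, by the safe message. It is also at least $\OPT_t-f_t$, because she can win with $\Pi_t(f)$ for any $f\in(f_t,\OPT_t]$. Each round contains such an agent, and all other agents have $S_a\ge0$. By~\eqref{eq:account},
\[
\LGFT\ge\sum_tf_t+\sum_t(\OPT_t-f_t)=\OPT .
\]

\paragraph{Part 2.}
Fix an admissible pure equilibrium and define $f_t$ as above. By the assumption on types, no agent can change her message in one round so as to strictly increase both her slack and her trade probability there.

We claim that no agent has positive slack in any round. This is clear unless the winning proposal $(M,\pi,f)$ is accepted and $M\ne\emptyset$. In that case each trader $k$ obtains slack $\phi(f)(w_k-\pi_k)$ from her trade, and the leader additionally obtains $\phi(f)(\pi(M)-f)$.

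Suppose $\pi(M)>f$. There are at least two traders, so some trader is not the leader. Let her propose $(M,\pi,f+\eta)$ for a small $\eta>0$. This proposal wins and is accepted, and her trade probability rises to $\phi(f+\eta)$. As $\eta\to0$, the increase in her slack tends to $\phi(f)(\pi(M)-f)>0$. This is impossible, so $\pi(M)=f$.

Next suppose that $w_a>\pi_a$ for some trader $a$. Let another trader propose the same matching, with $\pi_a$ raised to $w_a$ and with fee $f+\eta$. This proposal wins, and it is accepted because $z_a\ge w_a$. Her trade probability rises, and the increase in her slack tends to $\phi(f)(w_a-\pi_a)>0$. This is again impossible, which proves the claim.

Since $S_a\ge0$, every agent has slack exactly zero in every round. If $f_t<\OPT_t$, a trader of $M_t$ could propose $\Pi_t(f)$ with $f_t<f<\OPT_t$. She would have positive slack and trade probability $\phi(f)>\phi(f_t)$, which is impossible. So $f_t\ge\OPT_t$ for all $t$, and~\eqref{eq:account} gives $\LGFT\ge\sum_t\phi(f_t)f_t\ge(1-\eps)\OPT$.
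\end{proof}

\begin{remark}
In the setting of Part 1, a constant guarantee also holds for coarse correlated equilibria with admissible bids and constraints met in expectation. We use the first-price deviation of~\cite{ST13}. In each round with $\OPT_t>0$, a utility maximizer bids truthfully and proposes $\Pi_t(f)$, where $f$ has density $1/(\OPT_t-f)$ on $[0,(1-1/e)\OPT_t]$. In other rounds she sends the safe message. Against a profile with winning fee $f_t$, her expected slack in round $t$ is at least $\max\{0,(1-1/e)\OPT_t-f_t\}$. So~\eqref{eq:account} gives $\LGFT\ge(1-1/e)\OPT$.
\end{remark}

\section{Exact Welfare Price of Anarchy of Trade Reduction}\label{sec:tr}

We finish with prior-free double auctions, in which every matching is feasible, and we use ordinary nonnegative bids and asks. Trade Reduction sorts bids downward and asks upward, and finds the last position $k$ at which the bid is at least the ask. The first $k-1$ buyers and sellers trade. The buyers pay the $k$th bid and the sellers receive the $k$th ask. As in~\cite{CLMTZ26}, let $r_t$ be the largest size of an optimal matching in round $t$, and let $r=\min_tr_t$.

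\begin{theorem}\label{thm:tr}
Fix $r\ge2$. Suppose that the sellers are value maximizers and that every buyer has $\beta_i\ge\beta$. Over admissible pure equilibria, the PoA of Trade Reduction for liquid welfare is at most $3-\beta$. It equals $3-\beta$ if all buyers have $\beta_i=\beta$.
\end{theorem}

We follow the charging argument of~\cite[\S4.1]{CLMTZ26} with one addition. If the optimum makes one more trade than the equilibrium, then it also gives up an item that the equilibrium leaves with its seller.

\begin{proof}
Fix an admissible pure equilibrium. Suppose that round $t$ has $q_t$ trades, buyer price $p_t$ and seller price $s_t\le p_t$. Let $W_t$ be its liquid welfare, $B_t$ the total value of the trading buyers, and $C_t$ the total cost of the trading sellers.

By admissibility, $q_t\ge r_t-1\ge1$, every nontrading buyer has value at most $p_t$, and every nontrading seller has cost at least $s_t$. Every trading buyer has value at least $\beta p_t$. Otherwise, giving up that trade would raise both her payoff and her slack.

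Fix an optimal matching of size $r_t$, and let $\delta_t=\max\{r_t-q_t,0\}\le1\le q_t$. Suppose that $n_t\le q_t$ buyers trade in the equilibrium but not in the optimum. Then $n_t+r_t-q_t$ buyers trade in the optimum but not in the equilibrium. So the buyers of the optimum have total value at most
\[
B_t-\beta n_tp_t+(n_t+\delta_t)p_t\le B_t+(1-\beta)q_tp_t+\delta_tp_t .
\]
At least $\delta_t$ sellers trade in the optimum but not in the equilibrium. So the sellers who do not trade in the optimum have total cost at most $(W_t-B_t)+C_t-\delta_ts_t$. Adding these bounds and using $\delta_t\le q_t$, the optimal liquid welfare of the round is at most
\[
W_t+(C_t-q_ts_t)+(2-\beta)q_tp_t .
\]
The sellers' constraints give $\sum_t(C_t-q_ts_t)\le0$, and the buyers' constraints give $\sum_tq_tp_t\le\sum_tW_t$. This proves the upper bound.

For the lower bound we use~\cite[Lemma~4.6]{CLMTZ26}. For every common $\beta$ and every $r'\ge2$, it provides admissible pure equilibria with $r_t=r'$ in all rounds and welfare ratio approaching $3-\beta-\frac{2-\beta}{r'+1}$. Take $r'\ge r$ and add one round with $r$ new buyers and $r$ new sellers, all truthful. One buyer has value $3\eta$ and the others have value $4\eta$. One seller has cost $2\eta$ and the others have cost $\eta$.

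In the new round, the excluded buyer could trade only at price $4\eta$, and the excluded seller only at price $\eta$. The other new agents already trade at their threshold prices with positive slack. So the profile is still an equilibrium, and now $\min_tr_t=r$. Let $\eta\to0$ and then $r'\to\infty$.
\end{proof}

\begin{thebibliography}{CLMTZ26}

\bibitem[A+24]{Survey}
G.~Aggarwal et al.
Auto-bidding and auctions in online advertising: A survey.
arXiv:2408.07685, 2024.

\bibitem[ABM19]{ABM19}
G.~Aggarwal, A.~Badanidiyuru, and A.~Mehta.
Autobidding with constraints.
In \emph{WINE}, 2019.

\bibitem[AGV79]{AGV79}
C.~d'Aspremont and L.-A.~G\'erard-Varet.
Incentives and incomplete information.
\emph{Journal of Public Economics}, 11, 1979.

\bibitem[BCW+26]{BCWWX26}
D.~Bergemann, Y.~Cai, K.~Wang, J.~Wu, and R.~Xu.
Second-best trade is half efficient in multidimensional markets.
arXiv:2611.14489, 2026.

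\bibitem[BDM+21]{BDMMZ21}
S.~Balseiro, Y.~Deng, J.~Mao, V.~Mirrokni, and S.~Zuo.
The landscape of auto-bidding auctions: Value versus utility maximization.
In \emph{EC}, 2021.

\bibitem[BLWZ26]{BLWZ26}
X.~Bei, B.~Li, W.~Wu, and S.~Zhou.
Second-best gains from trade in matching markets.
arXiv:2609.18724, 2026.

\bibitem[BN09]{BN09}
T.~B\"orgers and P.~Norman.
A note on budget balance under interim participation constraints: The case of independent types.
\emph{Economic Theory}, 39, 2009.

\bibitem[CK99]{CK99}
J.~Choi and T.~Kim.
A nonparametric, efficient public good decision mechanism: Undominated Bayesian implementation.
\emph{Games and Economic Behavior}, 27, 1999.

\bibitem[CLM+26]{CLMTZ26}
Y.~Cai, C.~Liaw, A.~Mehta, X.~Tan, and M.~Zhao.
Two-sided market design meets autobidding.
arXiv preprint, September 2026.

\bibitem[Dem68]{Dem68}
H.~Demsetz.
Why regulate utilities?
\emph{Journal of Law and Economics}, 11, 1968.

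\bibitem[DMM+23]{DMMZZ23}
Y.~Deng, J.~Mao, V.~Mirrokni, H.~Zhang, and S.~Zuo.
Autobidding auctions in the presence of user costs.
arXiv:2302.00377, 2023.

\bibitem[DS12]{DS12}
B.~Dutta and A.~Sen.
Nash implementation with partially honest individuals.
\emph{Games and Economic Behavior}, 74, 2012.

\bibitem[EN22]{EN22}
F.~Echenique and M.~N\'u\~nez.
Price \& Choose.
arXiv:2212.05650, 2022.

\bibitem[Jac92]{Jac92}
M.~O.~Jackson.
Implementation in undominated strategies: A look at bounded mechanisms.
\emph{Review of Economic Studies}, 59, 1992.

\bibitem[LMP22]{LMP22}
C.~Liaw, A.~Mehta, and A.~Perlroth.
Efficiency of non-truthful auctions under auto-bidding.
arXiv:2207.03630, 2022.

\bibitem[LQW26]{LQW26}
Z.~Liu, Y.~Qin, and Z.~Wang.
From bilateral trade to matching markets: Sharp gains from trade.
arXiv:2609.30702, 2026.

\bibitem[Mas99]{Mas99}
E.~Maskin.
Nash equilibrium and welfare optimality.
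\emph{Review of Economic Studies}, 66, 1999.

\bibitem[McA92]{McA92}
R.~P.~McAfee.
A dominant strategy double auction.
\emph{Journal of Economic Theory}, 56, 1992.

\bibitem[MS83]{MS83}
R.~B.~Myerson and M.~A.~Satterthwaite.
Efficient mechanisms for bilateral trading.
\emph{Journal of Economic Theory}, 29, 1983.

\bibitem[PS91]{PS91}
T.~R.~Palfrey and S.~Srivastava.
Nash implementation using undominated strategies.
\emph{Econometrica}, 59, 1991.

\bibitem[PW01]{PW01}
D.~P\'erez-Castrillo and D.~Wettstein.
Bidding for the surplus: A non-cooperative approach to the Shapley value.
\emph{Journal of Economic Theory}, 100, 2001.

\bibitem[ST13]{ST13}
V.~Syrgkanis and \'E.~Tardos.
Composable and efficient mechanisms.
In \emph{STOC}, 2013.

\bibitem[Var94]{Var94}
H.~R.~Varian.
A solution to the problem of externalities when agents are well-informed.
\emph{American Economic Review}, 84, 1994.

\end{thebibliography}

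\end{document}
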